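\documentclass{amsart}
\usepackage{amsmath,amssymb,amsrefs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Real}{\mathbb R}

\begin{document}
\title{Free Banach Lattices from the Riesz Decomposition Property.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42, 46A40}

\begin{abstract}
We give a short, self-contained proof of the theorem of de Pagter and
Wickstead that the free Banach lattice over a set exists and is the
completion of the free vector lattice for their norm. The Riesz
decomposition property expresses the value of a lattice-linear
expression in any vector lattice through its values at finitely many
scalar points. This gives the free vector lattice without normal forms,
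separation theorems or representation theory. We define the norm by
domination, so that the free Banach lattice is a space of functions from
the outset.
\end{abstract}

\maketitle

\section{Introduction.}

Free Banach lattices were introduced by de Pagter and Wickstead in
\cite{dPW} and have become a standard means of passing between Banach
spaces and Banach lattices. The theory rests on Theorem 4.7 of that
paper: for every non-empty set $A$, completing the free vector lattice
$FVL(A)$ for a certain norm $\|\cdot\|_F$ produces the free Banach
lattice over $A$. Here we prove that theorem from first principles.

There are two tasks. Given vectors $x_a$, one must extend the assignment
$\delta_a\mapsto x_a$ to a lattice homomorphism $T$ on the vector
lattice generated by the coordinate functions $\delta_a$, and one must
find a norm for which $T$ has the right bound. The first task is the
substantial one, because a function may be built from the $\delta_a$ in
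many ways. In \cite{dPW} its solution is quoted from Baker \cite{Ba} and
Bleier \cite{Bl}. The most elementary earlier proof that we know is
presented by Mu\~noz-Lahoz in \S3.1 of \cite{ML}, which also records a
simplification of Bleier's argument by de Jeu. That proof rewrites each
formal expression as a difference of two suprema of linear forms and then
applies the hyperplane separation theorem.

For the second task \cite{dPW} uses the order dual, whilst Troitsky
\cite{Tr} takes the supremum of all lattice seminorms that are at most
one on the generators. Both end with an abstract completion, and a
further argument, given in \S5 of \cite{dPW}, is needed to see that its
elements are still functions. Avil\'es, Rodr\'{\i}guez and Tradacete
\cite{ART} work with functions throughout, at the price of an estimate
which uses the free vector lattice, the normal form just mentioned and
the Riesz--Kantorovich formula. Universal algebra also produces a free
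object, see \cite{dJ}, but does not by itself show that $FVL(A)$ embeds
in it. The simplest complete route known to us is therefore \cite{ML}
followed by \cite{Tr}.

We deal with the first task by means of a formula
\[Tf=\sum_k f(\xi_k)z_k,\]
in which the $\xi_k$ are finitely many scalar points and the $z_k$ are
positive vectors, both depending on how $f$ was built. A familiar
instance, for $f=\delta_1\vee\delta_2$ and $x_1,x_2\ge0$, is
\[x_1\vee x_2=f(1,0)(x_1-x_2)^++f(0,1)(x_2-x_1)^++f(1,1)(x_1\wedge x_2).\]
The right hand side of the formula vanishes whenever $f$ is the zero
function, so $T$ is well defined. Its proof needs only the Riesz
decomposition property, with no normal form, separation theorem or
limiting process. For the second task we let $\|f\|$ be the infimum of
the sums $\sum c_a$ for which $|f|\le\sum c_a|\delta_a|$. The bound on
$T$ is then the triangle inequality, and the completion is a closure in
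a space of functions. The Hahn--Banach theorem enters only after
existence has been proved, in order to match this norm with
$\|\cdot\|_F$.

Both ingredients have a history. Lemma \ref{local} is a version, for
real scalars, of the factorization property behind the theorems of
Grillet \cite{Gr} and of Effros, Handelman and Shen \cite{EHS}, and its
elimination step is the classical one for positive solutions of linear
equations, see \cite{Di}. Majorants $\sum c_a|\delta_a|$ occur in \S4 of
\cite{ART}, and Oikhberg describes the free norm by domination in \S2.2
of \cite{Oi}, in both cases after the free Banach lattice has been
constructed. Our contribution is the use of these ideas to construct it,
and in particular Proposition \ref{formula}, which we have not seen
elsewhere. A reader who takes the free vector lattice on trust will find
\cite{Tr} about as short as our \S4. The saving lies in the proof as a
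whole, and in obtaining the functional representation along with it.

In \S2 we fix notation. We construct the free vector lattice in \S3 and
prove the theorem in \S4. In \S5 we read off the representation on
$[-1,1]^A$ from \cite{dPW} and the norm formula from \cite{ART}. We do
not revisit the results of \cite{dPW} on projective Banach lattices.

\section{Notation.}

Vector lattices are real and need not be Archimedean, lattice
homomorphisms are linear, and an empty sum is zero. The characteristic
function of a set $B$ is $\chi_B$.

Every element of the vector sublattice generated by a set $S$ is the
last term of a finite list in which each term is a member of $S$, a
linear combination of earlier terms, or the positive part of an earlier
term. Indeed, these last terms form a linear subspace which contains $S$
and is closed under taking positive parts. We call such a list a
\emph{construction} of the element from $S$.

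Throughout, $A$ is a non-empty set. For $a\in A$ define
$\delta_a:\ell_\infty(A)\to\Real$ by $\delta_a(\xi)=\xi(a)$, and let $L$
be the vector lattice generated by these functions under the pointwise
operations. Each $f\in L$ is a continuous function of finitely many
coordinates and is \emph{homogeneous}, meaning that $f(t\xi)=tf(\xi)$
for $t\ge0$.

We use the Riesz decomposition property in the following standard form,
and recall its proof.

\begin{lemma}\label{riesz}
If $(u_i)$ and $(v_j)$ are finite families of positive elements of a
vector lattice with $\sum_iu_i=\sum_jv_j$, then there are $z_{ij}\ge0$
with $u_i=\sum_jz_{ij}$ for all $i$ and $v_j=\sum_iz_{ij}$ for all $j$.
\end{lemma}

\begin{proof}
Visit each pair $(i,j)$ once. Let $z_{ij}$ be the infimum of the current
values of $u_i$ and $v_j$, and subtract it from both. This leaves them
positive and disjoint, and later visits only decrease them. At the end
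the two sums are both equal and disjoint, so all the remainders are zero.
\end{proof}

\section{Free Vector Lattices.}

\begin{lemma}\label{local}
Let $P$ be a finite set of positive elements of a vector lattice $E$ and
let $W$ be its linear span. There are finitely many non-zero
$z_k\in E_+$ and linear functionals $\omega_k$ on $W$, non-negative on
$P$, such that
\begin{equation}\label{expansion}
w=\sum_k\omega_k(w)z_k
\end{equation}
for all $w\in W$.
\end{lemma}

\begin{proof}
Consider finite families of pairs $(\omega_k,z_k)$, where $z_k\in E_+$
and $\omega_k:P\to[0,\infty)$ is merely a function, for which
\eqref{expansion} holds on $P$. The pairs $(\chi_{\{p\}},p)$, for
$p\in P$, form one such family. We will alter it until every $\omega_k$
respects every linear relation among the members of $P$.

Given a relation $\sum_{p\in P}\alpha_pp=0$, put
$r_k=\sum_p\alpha_p\omega_k(p)$, so that $\sum_kr_kz_k=0$. By moving a
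positive factor between $\omega_k$ and $z_k$ we may assume that each
$r_k$ is $0$, $1$ or $-1$. Let $i$ run over the indices with $r_i=1$ and
$j$ over those with $r_j=-1$. Then $\sum_iz_i=\sum_jz_j$, and Lemma
\ref{riesz} gives $z_{ij}\ge0$ with
\[\sum_i\omega_i(p)z_i+\sum_j\omega_j(p)z_j
  =\sum_{i,j}(\omega_i+\omega_j)(p)\,z_{ij}\qquad(p\in P).\]
Keep the pairs with $r_k=0$ and replace the others by the pairs
$(\omega_i+\omega_j,z_{ij})$. Every function in the new family respects
the given relation, as well as any relation that all the old functions
respected.

The relations form a subspace of $\Real^P$. Once we have treated the
finitely many members of a basis for it, each $\omega_k$ extends
linearly to $W$ and \eqref{expansion} holds on $W$. Finally, discard the
pairs with $z_k=0$.
\end{proof}

None of the $\omega_k$ can be strictly positive at two disjoint members
of $P$. This makes them behave like lattice homomorphisms along any
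given construction.

\begin{proposition}\label{formula}
Let $(x_a)_{a\in A}$ be a family in a vector lattice $E$ and let $G$ be
the vector sublattice of $L\times E$ generated by the pairs
$(\delta_a,x_a)$. If $(f,y)\in G$ then there are finitely many
$\xi_k\in\ell_\infty(A)$ and $z_k\in E_+$ such that
\[y=\sum_kf(\xi_k)z_k\qquad\text{and}\qquad
  \sum_k|\xi_k(a)|z_k\le|x_a|\quad(a\in A).\]
\end{proposition}

\begin{proof}
Take a construction $(f_1,y_1),\dots,(f_m,y_m)$ of $(f,y)$ from the
generators, and let $B$ be the finite set of those $a$ for which
$(\delta_a,x_a)$ occurs in it. Apply Lemma \ref{local} to
$P=\{y_i^+,y_i^-:1\le i\le m\}$. For $w\in P$ all the terms in
\eqref{expansion} are positive, so
\[\min\{\omega_k(y_i^+),\omega_k(y_i^-)\}\,z_k\le y_i^+\wedge y_i^-=0.\]
As $z_k\ne0$ the minimum is zero, and hence
$\omega_k(y_i^\pm)=\omega_k(y_i)^\pm$.

Put $\xi_k(a)=\omega_k(x_a)$ for $a\in B$ and $\xi_k(a)=0$ otherwise.
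The equality $\omega_k(y_i)=f_i(\xi_k)$ holds when $(f_i,y_i)$ is a
generator, and it passes to linear combinations and positive parts of
earlier terms. It therefore holds for $i=m$, and \eqref{expansion} with
$w=y$ is the first assertion. The second is trivial for $a\notin B$,
whilst for $a\in B$ it follows from \eqref{expansion} with $w=|x_a|$,
since $\omega_k(|x_a|)=|\xi_k(a)|$.
\end{proof}

The second assertion will not be needed until \S5. The first gives the
theorem of \cite{Ba} and \cite{Bl}.

\begin{corollary}\label{fvl}
For every family $(x_a)_{a\in A}$ in a vector lattice $E$ there is
exactly one lattice homomorphism $T:L\to E$ with $T\delta_a=x_a$ for all
$a\in A$.
\end{corollary}

\begin{proof}
The first coordinate projection $G\to L$ is a lattice homomorphism. It
is onto because its range contains every $\delta_a$, and it is injective
because $f=0$ forces $y=0$ in Proposition \ref{formula}. Let $T$ be its
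inverse followed by the second coordinate projection. Uniqueness holds
because the $\delta_a$ generate $L$.
\end{proof}

This is the property which defines the free vector lattice over $A$, up
to an isomorphism fixing the generators, so from now on we write
$FVL(A)$ for $L$.

\section{Free Banach Lattices.}

We begin with two definitions from \cite{dPW}.

\begin{definition}
A Banach lattice $X$, together with a bounded map $\iota:A\to X$, is
\emph{free over $A$} if each bounded map $\kappa$ from $A$ into a Banach
lattice $Y$ factors as $\kappa=T\circ\iota$ for exactly one lattice
homomorphism $T:X\to Y$ of norm $\sup_{a\in A}\|\kappa(a)\|$.
\end{definition}

\begin{definition}
For $f\in FVL(A)$, let $\|f\|_F$ be the supremum of $\phi(|f|)$ over all
positive linear functionals $\phi$ on $FVL(A)$ which satisfy
$\phi(|\delta_a|)\le1$ for every $a\in A$.
\end{definition}

The norm that we will actually work with is defined from above.

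\begin{definition}
A \emph{majorant} of a function $f:\ell_\infty(A)\to\Real$ is an element
$c\in\ell_1(A)_+$ such that
\[|f(\xi)|\le\sum_{a\in A}c_a|\xi(a)|\qquad(\xi\in\ell_\infty(A)).\]
Let $D$ be the set of functions which have a majorant, and for $f\in D$
let $\|f\|$ be the infimum of $\|c\|_1$ over its majorants.
\end{definition}

\begin{proposition}
$D$ is a Banach lattice under the pointwise operations. It contains
$FVL(A)$, and $\|\delta_a\|=1$ for all $a\in A$.
\end{proposition}

\begin{proof}
Majorants may be added and scaled, and a majorant of $f$ serves for
every $g$ with $|g|\le|f|$. Thus $D$ is a vector lattice of functions,
containing each $\delta_a$, and $\|\cdot\|$ is a lattice seminorm with
$\|\delta_a\|\le1$. The inequality
\begin{equation}\label{point}
|f(\xi)|\le\|f\|\,\|\xi\|_\infty
\end{equation}
shows that it is a norm and that $\|\delta_a\|=1$. If
$\sum_n\|f_n\|<\infty$, choose majorants $c^n$ of $f_n$ with
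$\sum_n\|c^n\|_1<\infty$ and let $f$ be the pointwise sum of the $f_n$.
For each $N\ge0$, $\sum_{n>N}c^n$ is a majorant of
$f-\sum_{n\le N}f_n$. Hence $f\in D$ and the series converges to $f$ in
norm, so $D$ is complete.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a non-empty set and let $FBL(A)$ be the closure of $FVL(A)$
in $D$.
\begin{enumerate}
\item[(i)] $FBL(A)$, with the map $\iota:a\mapsto\delta_a$, is a free
Banach lattice over $A$.
\item[(ii)] $\|f\|=\|f\|_F$ for all $f\in FVL(A)$.
\end{enumerate}
Thus $\|\cdot\|_F$ is a lattice norm, and the completion of $FVL(A)$ for
it is free over $A$.
\end{theorem}

\begin{proof}
Suppose that $f\in FVL(A)$ depends only on the coordinates in the finite
set $B$, and let $c$ be a majorant of $f$. As $f(\xi)=f(\xi\chi_B)$, we
have the inequality
\begin{equation}\label{finite}
|f|\le\sum_{a\in B}c_a|\delta_a|
\end{equation}
between elements of $FVL(A)$.

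(i) As the closure of a vector sublattice of $D$, $FBL(A)$ is a Banach
lattice. Let $\kappa$ be a bounded map of $A$ into a Banach lattice $Y$
and put $M=\sup_a\|\kappa(a)\|$. Corollary \ref{fvl} gives a lattice
homomorphism $T:FVL(A)\to Y$ with $T\delta_a=\kappa(a)$. Applying it to
\eqref{finite} gives $|Tf|\le\sum_{a\in B}c_a|\kappa(a)|$, so that
$\|Tf\|\le M\|c\|_1$ and hence $\|Tf\|\le M\|f\|$. Therefore $T$ extends
by continuity to a lattice homomorphism on $FBL(A)$, whose norm is
exactly $M$ because $\|\delta_a\|=1$. Any bounded lattice homomorphism
with the same values at the $\delta_a$ agrees with $T$ on $FVL(A)$, and
so everywhere.

(ii) If $\phi$ is positive and $\phi(|\delta_a|)\le1$ for all $a$, then
\eqref{finite} gives $\phi(|f|)\le\|c\|_1$. Thus $\|f\|_F\le\|f\|$.
Conversely, $g\mapsto\|g^+\|$ is sublinear, so by the Hahn--Banach
theorem there is a linear functional $\phi$ on $FVL(A)$ with
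$\phi(|f|)=\|f\|$ and $\phi(g)\le\|g^+\|$ for all $g$. Taking $g\le0$
shows that $\phi$ is positive, and taking $g=|\delta_a|$ shows that
$\phi(|\delta_a|)\le1$. Hence $\|f\|\le\|f\|_F$.
\end{proof}

Since every positive operator between Banach lattices is bounded,
\cite{MN}, Proposition 1.3.5, the uniqueness in (i) holds among all
lattice homomorphisms.

\section{Two Consequences.}

The following representation is Corollary 5.7 of \cite{dPW}. Its
injectivity, which is the difficulty there, is now immediate.

\begin{corollary}
Restriction to $[-1,1]^A$ is an injective lattice homomorphism of
$FBL(A)$ into the homogeneous functions on $[-1,1]^A$ that are
continuous for the product topology.
\end{corollary}

\begin{proof}
By \eqref{point}, each $f\in FBL(A)$ is a limit of members of $FVL(A)$,
uniformly on bounded subsets of $\ell_\infty(A)$. It is therefore
homogeneous, and continuous on $[-1,1]^A$. A homogeneous function on
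$\ell_\infty(A)$ which vanishes on the unit ball is zero.
\end{proof}

Proposition \ref{formula} also yields the formula for the norm found in
\S2 of \cite{ART}.

\begin{corollary}
If $f\in FBL(A)$ then $\|f\|$ is the supremum of $\sum_k|f(\eta_k)|$
over all finite families $(\eta_k)$ in $\ell_\infty(A)$ such that
$\sum_k|\eta_k(a)|\le1$ for every $a\in A$.
\end{corollary}

\begin{proof}
Denote the supremum by $N(f)$. For any such family and any majorant $c$
of $f$ we have
$\sum_k|f(\eta_k)|\le\sum_ac_a\sum_k|\eta_k(a)|\le\|c\|_1$, so $N$ is a
seminorm dominated by $\|\cdot\|$. By density and Theorem \ref{main} it
remains to show that $\|f\|_F\le N(f)$ for $f\in FVL(A)$.

Take $E=FVL(A)$ and $x_a=\delta_a$ in Proposition \ref{formula}, so that
$G$ is the diagonal, and apply it to the pair $(|f|,|f|)$. Given a
positive functional $\phi$ with $\phi(|\delta_a|)\le1$ for all $a$, put
$\eta_k=\phi(z_k)\xi_k$. Applying $\phi$ to the two assertions of the
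proposition and using homogeneity, we obtain
$\phi(|f|)=\sum_k|f(\eta_k)|$ and $\sum_k|\eta_k(a)|\le1$. Hence
$\phi(|f|)\le N(f)$.
\end{proof}

\end{document}
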